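# A short proof of the constrained-order prophet inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsenis, Drosis and Kleinberg found a "double plateau" for a gambler who uses a single threshold and picks the arrival order from a prescribed set. Two orders give the inverse golden ratio, logarithmically many are needed to beat it by a constant, and logarithmically many suffice to approach $1-1/e$. We give a short proof of all three of their theorems. The proof also improves the bounds: $n$ orders, instead of $O(n^2)$, attain $1-1/e$, and $O(\varepsilon^{-2}\log n)$ orders, instead of $O(\varepsilon^{-6}\log n)$, come within $\varepsilon$ of it.

## 1. Introduction

Items $1,\dots,n$ have independent nonnegative values $X_1,\dots,X_n$ with known distributions. A gambler inspects the items one at a time and may accept at most one, immediately after seeing it. A *threshold rule* with threshold $\theta$ rejects values below $\theta$ and accepts any value above $\theta$ that it reaches. Ties may be broken arbitrarily.

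Let $\Pi\subseteq S_n$ be a nonempty set of orders. Its *threshold prophet ratio* $\mathrm{TPR}(\Pi)$ is the supremum of all $\alpha$ such that, for every choice of distributions, some order in $\Pi$ and some threshold rule have expected reward at least $\alpha\,\mathbb E\max_iX_i$. Put
$$g=\frac{\sqrt5-1}{2},\qquad \alpha_n=1-\Big(1-\frac1n\Big)^n .$$
Note that $g+g^2=1$ and $\alpha_n>1-1/e$. The case $n=1$ is trivial, so we assume $n\ge2$.

**Theorem.** *Let $0<\varepsilon<1$.*

* **(a)** *If $n\ge3$ and $\Pi$ consists of the forward and reverse orders, then $\mathrm{TPR}(\Pi)=g$.*
* **(b)** *Let $|\Pi|=m$. If $n>2^{m^2}$, then $\mathrm{TPR}(\Pi)\le g$. If $n>(1/\varepsilon)^{m-1}$, then $\mathrm{TPR}(\Pi)\le g+2\varepsilon$.*
* **(c)** *The $n$ cyclic shifts of any order have $\mathrm{TPR}\ge\alpha_n$. Some set of at most $6\lceil1/\varepsilon\rceil^2\lceil2\log_2n\rceil$ orders has $\mathrm{TPR}\ge\alpha_n-\varepsilon$.*
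* **(d)** *$\mathrm{TPR}(S_n)\le\alpha_n$. Hence the cyclic shifts have exactly the same ratio as all $n!$ orders.*

### Previous results

For one order the optimal ratio is $1/2$, and a threshold attains it [9]. With all orders available, the optimal threshold ratio tends to $1-1/e$ [4, 5, 7].

Arsenis, Drosis and Kleinberg [1, Theorems 1.1–1.3] proved:

* statement (a);
* $\mathrm{TPR}(\Pi)\le g$ if $m<\sqrt{\log n}$, and $\mathrm{TPR}(\Pi)\le g+O(\varepsilon)$ if $m<\log_{1/\varepsilon}n$;
* that $O(n^2)$ orders attain $1-1/e$, and $O(\mathrm{poly}(1/\varepsilon)\log n)$ orders exceed $1-1/e-\varepsilon$. Their polynomial is $\varepsilon^{-6}$.

Parts (a)–(c) imply all of these, and (c)–(d) imply their Proposition 5.1 on $S_n$. I know of no later simplification or improvement of the three theorems. Ma, MacRury and Stein [8] obtain $0.622$ with two orders, but with rules that are not threshold rules.

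### What is new

**The constructions.** The main simplification is in (c). The proof in [1] imitates a uniformly random order. It uses pairwise independent permutations over prime fields, almost pairwise independent permutations, Bernstein's inequality, a conditional AM–GM estimate, a calculus lemma and a padding lemma.

We need none of these. The set $\Pi$ must be fixed in advance, but the probabilities with which we sample from it may depend on the instance. With this freedom, one identity for cyclic shifts gives both halves of (c). The identity is due to Condon, Deshpande, Hellerstein and Wu [3], who used it to balance load among database filters, and its backward-scan proof appears in [6]. Its use for prophet inequalities, and its combination with colourings, appear to be new. (The proof in [1] samples uniformly from $\Pi$. That feature is not part of their theorems, and our proof does not have it.)

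**The impossibility results.** One hard instance replaces the three that are analysed separately in [1]. For (b) we keep their plan of dualising and then counting, but we observe that only one side of their two-sided "centeredness" condition is needed. The dual objects are then probability distributions on $\Pi$. A single use of the minimax theorem serves both halves of (b), and each count takes a few lines. The minimax theorem for finite games is the only result we use beyond elementary inequalities.

**What is kept.** Lemma 1 is the standard argument of [9], and the short proof of the lower bound in (a) is that of [1].

Sections 2 and 3 prove the theorem. Section 4 is a separate supplement showing that the order $\sqrt{\log n}$ in (b) is optimal.

Throughout, $B_\pi(j)$ is the set of items that come before $j$ in the order $\pi$. For a vector $p$ we write $p(S)=\sum_{i\in S}p_i$.

## 2. What the gambler can achieve

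Given $\theta\ge0$ and $b\in[0,1]$, call item $i$ *active* if $X_i>\theta$, or if $X_i=\theta$ and an independent coin of bias $b$ lands heads. Accepting the first active item is a threshold rule. Write
$$x_i=\Pr(i\text{ is active}),\qquad q(S)=\prod_{i\in S}(1-x_i).$$

We can choose $\theta$ and $b$ so that $\sum_ix_i=1$. Indeed, take the least $\theta\ge 0$ for which $b=0$ gives $\sum_i x_i\le1$. Then $b=1$ gives $\sum_i x_i\ge1$, so some $b$ gives equality. In the same way, we can instead make $q([n])$ equal to any prescribed number in $(0,1)$.

**Lemma 1.** *Suppose that for every instance there are $\theta,b$ and a random order $\pi\in\Pi$, drawn independently of the values and coins, such that*
$$1-q([n])\ge\alpha\qquad\text{and}\qquad \mathbb E_\pi\, q(B_\pi(j))\ge\alpha\quad\text{for all }j .$$
*Then $\mathrm{TPR}(\Pi)\ge\alpha$.*

*Proof.* The reward from accepting the first active item is
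$$\theta\,\mathbf 1[\text{some item is active}]+\sum_j(X_j-\theta)^+\,\mathbf 1[\text{no item of }B_\pi(j)\text{ is active}].$$
By independence, its expectation is at least $\alpha\big(\theta+\sum_j\mathbb E(X_j-\theta)^+\big)\ge\alpha\,\mathbb E\max_jX_j$. Some fixed outcome of the order and the coins does at least as well as this average. ∎

### Two orders: the lower bound in (a)

Make $q([n])=g^2$, so that $1-q([n])=g$. Choose the forward or reverse order by a fair coin. By AM–GM,
$$\mathbb E_\pi\, q(B_\pi(j))=\frac{q(\{i:i<j\})+q(\{i:i>j\})}{2}\ge\sqrt{q([n])}=g .$$
Lemma 1 applies. ∎

### Cyclic shifts: the first half of (c)

Make $\sum_ix_i=1$. By AM–GM, $q([n])\le(1-1/n)^n$, so $1-q([n])\ge\alpha_n$.

Take any list of the items, and let $\pi_i$ be the cyclic shift of the list that ends with $i$. For every $j$,
$$\sum_i x_i\,q(B_{\pi_i}(j))=1-q([n]).\tag{1}$$
To see this, close the list into a circle and walk once around it backwards, starting at the predecessor of $j$ and finishing at $j$. The items visited before $i$ are exactly those of $B_{\pi_i}(j)$. So the $i$th term in (1) is the probability that $i$ is the first active item visited. These terms add up to the probability that some item is active.

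Now choose $\pi_i$ with probability $x_i$ and apply Lemma 1. ∎

### Logarithmically many orders: the second half of (c)

Keep $\sum_i x_i=1$. We now rotate blocks of items instead of single items.

Given a colouring $h:[n]\to[k]$, list the items by colour, and define the shifts $\pi_i$ of this list as above. Let $\sigma_{h,i}$ be the shift that ends with the last listed item of colour $h(i)$. As $i$ varies, there are at most $k$ different orders $\sigma_{h,i}$.

We get $\sigma_{h,i}$ from $\pi_i$ by moving some items of colour $h(i)$, other than $i$, from the front to the back. An item that is not moved can only lose predecessors. Since $0\le q\le1$, it follows that
$$q(B_{\sigma_{h,i}}(j))\ \ge\ q(B_{\pi_i}(j))-\mathbf 1[i\ne j,\ h(i)=h(j)].\tag{2}$$

Suppose we have $d$ colourings such that any two distinct items share a colour in at most $\varepsilon d$ of them. Choose $h$ uniformly among them, and independently choose $i$ with probability $x_i$. By (1) and (2),
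$$\mathbb E\,q(B_{\sigma_{h,i}}(j))\ \ge\ \alpha_n-\varepsilon\sum_{i\ne j}x_i\ \ge\ \alpha_n-\varepsilon .$$
The set of all orders $\sigma_{h,i}$ does not depend on the instance and has size at most $kd$. By Lemma 1, its ratio is at least $\alpha_n-\varepsilon$.

It remains to find the colourings. Put $\ell=\lceil1/\varepsilon\rceil$ and $r=\lceil2\log_2n\rceil$. Take $d=\ell r$ independent, uniformly random colourings with $k=6\ell$ colours. A given pair of items shares a colour in $r$ or more of them with probability at most
$$\binom{\ell r}{r}(6\ell)^{-r}\le(e/6)^r<2^{-r}\le n^{-2}.$$
By the union bound, there is an outcome in which every pair shares a colour fewer than $r\le\varepsilon d$ times. This gives at most $kd=6\ell^2r$ orders. ∎

## 3. What the gambler cannot achieve

All the upper bounds come from the following lemma. We use the convention $0^0=1$.

**Lemma 2.** *For every probability vector $p$ on $[n]$ and all $c_1,\dots,c_n\ge0$,*
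$$\mathrm{TPR}(\Pi)\ \le\ \max_{\pi\in\Pi,\ Q\in[0,1]}\ \frac{1-Q+\sum_jc_j\,Q^{\,p(B_\pi(j))}}{1+\sum_jc_j}.\tag{3}$$

*Proof.* Fix $\delta\in(0,1)$, and let $F$ be the distribution function of the uniform distribution on $[1,1+\delta]$. Put $X_i=Y_i+Z_i$, where the $2n$ summands are independent and defined as follows.

* $Y_i\ge0$ has distribution function $F^{p_i}$ on $[0,\infty)$. Thus $Y_i=0$ if $p_i=0$, and $\max_iY_i$ is uniform on $[1,1+\delta]$.
* $Z_i=c_i/\delta$ if a coin of bias $\delta$ lands heads, and $Z_i=0$ otherwise.

The outcomes with at most one head give
$$\mathbb E\max_iX_i\ge(1-\delta)^n\Big(1+\sum_jc_j\Big).$$

Consider an order $\pi$ and a rule with threshold $\theta$. We may assume $\theta\ge0$, since a rule with a negative threshold is also a rule with threshold $0$. Put $Q=F(\theta)$.

The rule accepts something only if $\max_iY_i\ge\theta$ or some coin lands heads. So the $Y$-part of its reward has mean at most $(1+\delta)(1-Q+n\delta)$.

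The rule reaches $j$ only if $Y_i\le\theta$ for all $i\in B_\pi(j)$. This event has probability $Q^{p(B_\pi(j))}$ and is independent of $Z_j$. So the $Z$-part of its reward has mean at most $\sum_jc_jQ^{p(B_\pi(j))}$.

Add the two parts, maximise over $\pi$ and $Q$, and let $\delta\to0$. ∎

**Corollary 3.** *Let $0\le\varepsilon<1/2$. Suppose there are an item $j$ and a probability vector $p$ such that $p(B_\pi(j))\ge\frac12-\varepsilon$ for all $\pi\in\Pi$. Then $\mathrm{TPR}(\Pi)\le g+2\varepsilon$.*

*Proof.* Take $c_j=2g$ and all other $c_i=0$, and put $y=\sqrt Q$. Weighted AM–GM gives $y^{1-2\varepsilon}\le(1-2\varepsilon)y+2\varepsilon\le y+2\varepsilon$. So the numerator in (3) is at most
$$1-y^2+2gy+4g\varepsilon\ \le\ 1+g^2+4g\varepsilon\ \le\ (1+2g)(g+2\varepsilon),$$
where we used $(y-g)^2\ge0$ and $1+g^2=(1+2g)g$. ∎

### The upper bound in (a)

Apply Corollary 3 with $j=2$, $p_1=p_3=\frac12$ and $\varepsilon=0$. ∎

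### Proof of (b)

We treat both statements together by allowing $\varepsilon=0$. Suppose $\mathrm{TPR}(\Pi)>g+2\varepsilon$. Since $\mathrm{TPR}(\Pi)\le1$, we have $\varepsilon<1/2$.

Let $\Delta$ be the simplex of probability distributions on $\Pi$. For $i\ne j$, let $A_{ji}\subseteq\Pi$ be the set of orders that put $j$ before $i$. Thus $A_{ij}$ is the complement of $A_{ji}$.

Fix $j$. Consider the zero-sum game in which one player picks an item $i\ne j$, the other picks an order $\pi\in\Pi$, and the first player wins if $i\in B_\pi(j)$. By Corollary 3, no mixed strategy of the first player guarantees winning probability $\frac12-\varepsilon$. The minimax theorem therefore gives $w_j\in\Delta$ with
$$w_j(A_{ji})>\tfrac12+\varepsilon\qquad\text{for all }i\ne j.\tag{4}$$

**Case $\varepsilon>0$.** Consider the $n$ small simplices $\Delta_j=(1-\varepsilon)w_j+\varepsilon\Delta\subseteq\Delta$. Every $w\in\Delta_j$ satisfies
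$$w(A_{ji})>(1-\varepsilon)(\tfrac12+\varepsilon)\ge\tfrac12 .$$
No $w$ gives weight more than $\frac12$ to both $A_{ji}$ and $A_{ij}$, so the $\Delta_j$ are pairwise disjoint. Each occupies a fraction $\varepsilon^{m-1}$ of the $(m-1)$-dimensional volume of $\Delta$. Hence $n\le(1/\varepsilon)^{m-1}$.

**Case $\varepsilon=0$.** We use Chow's counting argument [2]. From each of the $2^{m-1}$ pairs of complementary subsets of $\Pi$, select the set of larger $w_j$-weight, breaking ties arbitrarily. Call the selected family $\mathcal F_j$, and let $d_j(\pi)$ be the number of its sets that contain $\pi$.

Let $i\ne j$. In every pair, the set selected by $\mathcal F_j$ has at least as much $w_j$-weight as the set selected by $\mathcal F_i$. By (4), it has strictly more in the pair $\{A_{ji},A_{ij}\}$. Therefore
$$\langle w_j,d_j\rangle=\sum_{S\in\mathcal F_j}w_j(S)>\sum_{S\in\mathcal F_i}w_j(S)=\langle w_j,d_i\rangle .$$
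So $d_1,\dots,d_n$ are distinct vectors in $\{0,1,\dots,2^{m-1}\}^m$. Hence $n\le(2^{m-1}+1)^m\le2^{m^2}$. ∎

### Proof of (d)

In Lemma 2, take $p$ uniform and all $c_j$ equal to some $c>0$. For every order, the numerator in (3) is
$$1-Q+c\,G(Q),\qquad\text{where } G(Q)=\sum_{t=0}^{n-1}Q^{t/n}.$$
This is concave in $Q$. Put $Q_0=(1-1/n)^n$ and $c=1/G'(Q_0)$, so that the maximum is at $Q_0$. We have $1-Q_0=\alpha_n$, and summing the geometric series gives $G(Q_0)=n\alpha_n$. The bound (3) is therefore $\alpha_n(1+nc)/(1+nc)=\alpha_n$. ∎

This completes the proof of the theorem.

## 4. Supplement: the square root in (b) is necessary

The results of [1] place the number of orders needed to exceed $g$ at all between $\sqrt{\log n}$ and $O(\log n)$. The lower bound has the right order.

**Proposition.** *There are sets $\Pi\subseteq S_n$ with $|\Pi|\le(2+o(1))\sqrt{\log_2n}$ and $\mathrm{TPR}(\Pi)>g$.*

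*Proof.* Zuev [10] proved that there are $2^{(1-o(1))t^2}$ functions on $\{\pm1\}^t$ that are signs of nonvanishing affine forms. Homogenising, for some $m=(1+o(1))\sqrt{\log_2n}$ we get $n$ distinct functions $f_j:\{\pm1\}^m\to\{\pm1\}$ of the form $f_j(v)=\operatorname{sgn}\langle z_j,v\rangle$, with $z_j\in\mathbb R^m$.

Fix an enumeration of $\{\pm1\}^m$. For $k\in[m]$, let $\rho_k$ sort the items $j$ in decreasing lexicographic order of the strings $(v_kf_j(v))_v$. Let $\Pi$ consist of the orders $\rho_k$ and their reverses. Draw $\pi$ by choosing $k$ and the direction uniformly.

For $i\neq j$, define $u_{ji}\in\{\pm1\}^m$ to have $k$th coordinate $+1$ exactly when $j$ precedes $i$ in $\rho_k$. If $v$ is the first point at which $f_i$ and $f_j$ differ, then $u_{ji}=f_j(v)\,v$. Hence $\langle z_j,u_{ji}\rangle>0$.

Let $a\in\mathbb R_{\ge0}^n$ satisfy $e^{-a([n])}=g^2$. Applying AM–GM to each order and its reverse gives $\mathbb E_\pi e^{-a(B_\pi(j))}\ge g$. Equality would require $a_j=0$ and equal weight on the two sides of $j$ in every $\rho_k$, that is, $\sum_{i\ne j}a_iu_{ji}=0$. This is impossible, because that sum would have positive inner product with $z_j$. By compactness, there is $\gamma>g$ such that $\mathbb E_\pi e^{-a(B_\pi(j))}\ge\gamma$ for all such $a$ and all $j$.

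Choose $s>1$ with $\gamma^s>g$. Given an instance, make $q([n])=g^{2s}$ and write $1-x_i=e^{-sa_i}$. Jensen's inequality gives $\mathbb E_\pi\, q(B_\pi(j))\ge\gamma^s$ for every $j$. By Lemma 1,
$$\mathrm{TPR}(\Pi)\ge\min\{\gamma^s,\ 1-g^{2s}\}>g. \qquad ∎$$
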